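# Onset and number of unstable polar modes of Ellis–Bronnikov wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the polar perturbations of static Ellis–Bronnikov wormholes with mass $M$ and scale parameter $r_0$. For every sufficiently large multipole number $l$, and for all masses, we prove that there are either no growing modes or exactly two. The transition occurs at $4M^2/r_0^2=l(l+1)-(9+\pi^2)/4+o(1)$. The instability starts as an oscillating pair, which turns into two purely growing modes at $4M^2/r_0^2=l(l+1)-9/4+o(1)$. We obtain both frequencies from one asymptotic formula that is uniform in the mass. Each wormhole therefore has only finitely many unstable polar multipoles. We also prove that, for a universal constant $c_0>0$, every polar multipole $l\ge2$ is mode stable when $|M|\le c_0\,l\,r_0$.

## 1 Introduction

General relativity admits traversable wormholes when it is coupled to matter that violates the energy conditions [1]. The basic examples are the solutions of Ellis [2] and Bronnikov [3], which are supported by a phantom scalar field. Up to scale they are labelled by their mass, and all of them have a radial instability [4–6].

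Their nonradial modes determine how they would ring. Scalar and axial quasi-normal modes were computed in [7]. Azad, Blázquez-Salcedo, Chew, Kunz and Yeom [8] derived the polar equations and found a threefold isospectrality at zero mass. For $l=2,3,4$ and small masses, they showed numerically that the polar spectrum splits into two damped branches.

Recently Blázquez-Salcedo, González-Romero, Khoo, Kunz and Navarro Moreno [9] followed these branches to larger masses. They found numerically that one $l=2$ branch becomes unstable for $M/r_T\gtrsim0.3$, where $r_T$ is the throat radius, and their data suggest a later instability for $l=3$. This raises the questions of which multipoles are unstable, how many modes grow, and how fast. We know of no result that excludes growing polar modes with $l\ge 2$ at nonzero mass, or that determines their number.

Two features obstruct the usual positivity argument. Master equations for Einstein–scalar backgrounds were constructed by Jansen, Rostworowski and Rutkowski [10], but for a phantom field their potential matrix is symmetric only with respect to an indefinite form. Moreover, it contains a denominator of Zerilli type [11], which can vanish. A vanishing denominator also accompanies the instability of the negative-mass Schwarzschild solution found by Gleiser and Dotti [12].

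Here we answer these questions for all large $l$, without restricting the mass. Growing modes appear at

$$
\frac{4M^2}{r_0^2}=l(l+1)-\frac{9+\pi^2}{4}+o(1). \tag{1}
$$

Above this mass there are exactly two, with frequencies

$$
\omega_\pm=i\,\frac{l(l+1)}{M}\,\exp\big[f(r_\pm)-\gamma+o(1)\big]. \tag{2}
$$

Here $e^f=-g_{tt}$, $\gamma$ is Euler's constant, and $r_\pm$ are the two real or complex zeros of the denominator. The proof combines complex scaling [13], used for black holes at large angular momentum in [14, 15], with a second form of the equations that is regular at $r_\pm$.

Section 2 recalls the background solutions, and Section 3 derives the two forms of the perturbation equations. Section 4 develops the method and then proves the results on the spectrum. Section 5 contains our conclusions.

## 2 Theoretical Setting

The field equations are $R_{\mu\nu}=-2\partial_\mu\phi\,\partial_\nu\phi$ and $\Box\phi=0$. The Ellis–Bronnikov solutions read

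$$
ds^2=-N\,dt^2+N^{-1}\big[dr^2+\rho\,(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)\big],\qquad \phi'=\frac Q\rho, \tag{3}
$$

where $r\in\mathbb R$ and

$$
\rho=r^2+r_0^2,\qquad N=e^f,\qquad f=\frac{2M}{r_0}\Big(\arctan\frac r{r_0}-\frac\pi2\Big),\qquad Q=\sqrt{M^2+r_0^2}.
$$

The reflection $r\to-r$, together with a constant rescaling, reverses the sign of $M$ and multiplies all frequencies by a positive number. We therefore take $M\ge0$. We use the abbreviations

$$
\mu=\frac M{r_0},\qquad y=r-M,\qquad p=r-2M,\qquad j=\frac p\rho. \tag{4}
$$

The throat lies at $y=0$ and the photon sphere at $p=0$.

## 3 Perturbation Theory

### 3.1 Formalism

Let $l\ge2$, and write the time dependence as $e^{st}$ with $s=-i\omega\neq0$. Put

$$
L=l(l+1),\qquad \lambda=L/2,\qquad n=\lambda-1,\qquad \sigma=s^2/N^2 .
$$

In Regge–Wheeler gauge [16], omitting the factor $e^{st}P_l(\cos\vartheta)$, the polar perturbation is

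$$
h_{tt}=NH,\qquad h_{tr}=sW/N,\qquad h_{rr}=H/N,\qquad h_{AB}=Kg_{AB},\qquad \delta\phi=u,
$$

where $A,B$ are angular indices. The linearized Einstein equations reduce to [8]

$$
W'=H+K, \tag{5a}
$$

$$
\rho K'=yH-pK+\lambda W+2Qu, \tag{5b}
$$

$$
H'=K'+\sigma W-(2MH+4Qu)/\rho, \tag{5c}
$$

$$
2Q\big[\rho u'+(2r-M)u\big]=-(n\rho+3My)H-(\sigma\rho y+M\lambda)W+(\sigma\rho^2+n\rho+Mp)K. \tag{5d}
$$

We have restored a factor $i$ in the $K'$ equation of [8], and a factor 2 in the scalar terms of its algebraic relation. Both factors appear in the $l=1$ equations of that paper. With this normalization, differentiating (5d) gives the scalar field equation

$$
Du=-\frac{2Q}\rho(MH+2Qu),\qquad D:=\partial_r\rho\,\partial_r-L-\rho\sigma, \tag{6}
$$

in agreement with Eq. (40) of [9] at zero charge.

### 3.2 A regular system

Define

$$
\Delta=\lambda-\frac{yp}\rho,\qquad E=\rho\Delta=nr^2+3Mr+\lambda r_0^2-2M^2,\qquad S=E'-2M\Delta. \tag{7}
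$$

On our background the denominator of [10] equals $4\Delta$. Its zeros are

$$
r_\pm=\frac{-3M\pm\sqrt{(4L+1)M^2-L(L-2)r_0^2}}{L-2}. \tag{8}
$$

Let $\zeta=\rho K-yW$. Equations (5a) and (5b) give

$$
\zeta'=3MK+nW+2Qu. \tag{9}
$$

Differentiating (9) and (5a), we find

$$
\rho\zeta''=\rho\sigma\zeta+(2n\rho-2Mp)K+2M\lambda W-4Qpu,\qquad \rho W''=2p(H-K)+(L+\rho\sigma)W .
$$

Eliminating $u$, $H$ and $K$ yields

$$
\rho\zeta''+2p\zeta'-(2n+4Mj+\rho\sigma)\zeta=2SW, \tag{10a}
$$

$$
\rho W''-2pW'-(L-4yj+\rho\sigma)W=-4j\zeta. \tag{10b}
$$

The map $(H,K,W,u)\mapsto(\zeta,\zeta',W,W')$ is invertible at every point, so (10) is equivalent to (5). Its coefficients are regular at $r_\pm$.

### 3.3 Master equations

Where $\Delta\ne0$, we introduce master variables of the type used in [10]:

$$
g=\frac\zeta E,\qquad \Psi=\Delta(\rho g'+pg-W)+nyg,\qquad \Theta=\frac{2S}{\rho\Delta^2}. \tag{11}
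$$

Equation (10a) becomes $E\,Dg=-2(n\rho+E+pS)g-2S(\rho g'-W)$, that is,

$$
Dg=\Big(-2-\frac{2n}\Delta+ny\Theta\Big)g-\Theta\Psi. \tag{12}
$$

By (9), the function $V=2Qu-Q^2W/\rho$ satisfies

$$
V=\zeta'-3M\Delta g-\Delta W=\Psi-Q^2jg. \tag{13}
$$

The equation for $W''$ gives $D(W/\rho)=-4(MH+yK)/\rho-(2r/\rho)'W$. Together with (6), this implies $DV=4Q^2(y\Delta g-V)/\rho-2Q^2j'W$. Hence

$$
D\Psi=Q^2\Big[\frac4\rho(y\Delta g-V)+2j'(\rho g'-W)+(\rho j')'g+jDg\Big].
$$

We insert (11)–(13) and use $\rho j'=1-2rj$, $yj=\lambda-\Delta$ and $S=\rho\Delta'+2y\Delta$. The result is

$$
D\Psi=n\lambda Q^2\Theta\,g+Q^2\Big(-\frac4\rho+\frac{2j'}\Delta-j\Theta\Big)\Psi. \tag{14}
$$

Since $(g,\Psi)$ determines $(\zeta,W)$, and both solution spaces have dimension four, (12) and (14) are equivalent to (10).

For the estimates we use the constant change of basis $\Phi=\big(\lambda g,\ (\Psi+M\lambda g)/Q\big)$. Then $D\Phi=\mathcal A\Phi$, with

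$$
\begin{aligned}
\mathcal A_{11}&=-2-\frac{2n}\Delta+(nr+M)\Theta, &\qquad \mathcal A_{12}&=-\lambda Q\Theta,\\
\mathcal A_{22}&=\frac{2(Q^2-Lr_0^2)}{\rho\Delta}-\frac{2E'(M\lambda+Q^2j)}{\rho\Delta^2}, &\qquad \mathcal A_{21}&=\frac MQ(\mathcal A_{11}-\mathcal A_{22})+\frac{nr_0^2-M^2}Q\,\Theta .
\end{aligned} \tag{15}
$$

### 3.4 Boundary conditions

At both ends $\mathcal A=O(1/r)$. With $dr_*=dr/N$, the vector $X=\sqrt{\rho/N}\,\Phi$ obeys $d^2X/dr_*^2=(s^2+O(r^{-2}))X$.

The standard Volterra construction gives two-dimensional spaces $\mathcal J_\pm(s)$ of outgoing solutions, with $X=e^{\mp sr_*}(X_0+o(1))$ as $r\to\pm\infty$. They depend holomorphically on $s$ and continue to complex $r$. On a rotated ray along which $e^{\mp sr_*}$ decays exponentially, all other solutions grow exponentially.

A *mode* is a nonzero element of $\mathcal J_+\cap\mathcal J_-$. It is *growing* if $\operatorname{Re}s>0$, in which case it decays exponentially at both ends. Its multiplicity is the order of the zero of the $4\times4$ determinant $\mathcal D(s)$ formed from bases of $\mathcal J_\pm$.

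We call a multipole *mode stable* if it has no mode with $\operatorname{Re}s\ge0$, $s\neq0$. The mode frequencies in this half-plane are symmetric under $s\to\bar s$.

### 3.5 $M=0$

**Lemma 1.** *For $M=0$ every $l\ge2$ is mode stable. At $s=0$ there is no nonzero solution with $\Phi,\Phi'=O(r^{-2})$ at both ends.*

*Proof.* By (6), $X=\sqrt\rho\,u$ satisfies the equation found in [8],

$$
X''=\Big(s^2+\frac L\rho-\frac{3r_0^2}{\rho^2}\Big)X . \tag{16}
$$

By (11) and (13), $u$ is a bounded linear combination of $\Phi$ and $\Phi'$, so it inherits the boundary conditions.

The potential in (16) is real and positive. Integration against $\bar X$ gives $X=0$ if $\operatorname{Re}s>0$ or $s=0$. For imaginary $s$, the constancy of $\operatorname{Im}(\bar XX')$ forces both outgoing amplitudes to vanish. Thus $u=0$.

Now (9) gives $\zeta'=nW$, and (10a) becomes (16) for $X=\zeta/\sqrt\rho=\sqrt\rho\,\Delta g$. Hence $\zeta=W=0$. ∎

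## 4 Results

### 4.1 Method

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants are independent of $l$, $M$ and $s$. Lemmas 2–5 concern sufficiently large $l$. The symbol $o(1)$ refers to sequences with $l\to\infty$, along which $M$ and $s$ may vary.

#### 4.1.1 A complex contour

For real $r$ put

$$
\alpha=\frac r{\sqrt\rho},\qquad \nu=\frac p{\sqrt\rho},\qquad \tau=1+\frac M{\sqrt\rho},\qquad d=\frac{\nu^2}{1+\nu^2},\qquad h=\frac{\sqrt\rho\,\nu}{1+\nu^2}. \tag{17}
$$

Then $|\alpha|<1$, $2M/\sqrt\rho=\alpha-\nu$, $\tau\asymp\sqrt{1+\nu^2}$ and $hj=d$. Also $h'=(1-\nu^2+2\alpha\nu^3)/(1+\nu^2)^2$. It follows that

$$
|h|\le\sqrt{\rho d},\qquad |h|\lesssim\frac{\sqrt\rho}\tau,\qquad |h'|\lesssim\frac1\tau,\qquad |h''|+|d'|\lesssim\frac1{\sqrt\rho},\qquad h'\ge1-4d . \tag{18}
$$

Using $2|\nu(\nu^2-1)|\le\nu^2+(\nu^2-1)^2$, we also obtain

$$
J:=h'-\frac{2Mh}\rho=\frac{1+\nu^4+\alpha\nu(\nu^2-1)}{(1+\nu^2)^2}\ge\frac38,\qquad J\lesssim1 . \tag{19}
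$$

We continue the equations to the contour

$$
z(r)=r+i\theta h(r),
$$

where $\theta>0$ is a small absolute constant. A hat denotes evaluation at $z(r)$. Solutions are always evaluated on the contour, and we omit their hats.

Between $r$ and $z(r)$, the function $\rho$ changes by a factor $1+O(\theta/\tau)$. Thus no singularity of (10) is crossed. On this segment $|j|\lesssim\tau/\sqrt\rho$ and $|j'|\lesssim\tau/\rho$.

Let $\Omega=z'\hat\rho/\hat N^2$ and $\beta=\arg\Omega-\theta d/2$. Since $(\ln(\rho/N^2))'=2j$ and $f'=2M/\rho$, Taylor's formula and (18) give

$$
\begin{aligned}
\arg(e^{-i\beta}\hat\rho/z')&=-2\theta J+\tfrac12\theta d+O(\theta^2), &\qquad \arg(e^{-i\beta}\Omega)&=\tfrac12\theta d,\\
\arg(e^{-i\beta}z')&=-\tfrac32\theta d\,(1+O(\theta)), &\qquad |\beta'|&\lesssim\theta/\sqrt\rho .
\end{aligned} \tag{20}
$$

For the last bound, use $(\arg\Omega)'=\operatorname{Im}(z''/z'+2\hat jz')$. We now fix $\theta$ so small that the first phase is at most $-\theta/8$ and the third is at most $-\theta d$.

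We call $s\ne0$ *admissible* in either of two cases:

- (A) $-\pi/2\le\arg s\le\pi/8$.
- (B) $-\pi/2-\theta/16\le\arg s\le-\pi/2$, and $|s^2\Omega|\le1$ wherever $d\le1/4$.

By conjugation, (A) covers the closed right half-plane. Case (B) is needed only at the onset of the instability. Since $h\sim r/2$ at infinity, the elements of $\mathcal J_\pm$ decay exponentially along the corresponding end of the contour in both cases.

Multiplying $-D\varphi$ by $e^{-i\beta}z'\bar\varphi$ and integrating by parts gives the form

$$
\mathcal F[\varphi]=\int e^{-i\beta}\Big[\frac{\hat\rho}{z'}\big(|\varphi'|^2-i\beta'\varphi'\bar\varphi\big)+(Lz'+s^2\Omega)|\varphi|^2\Big]dr. \tag{21}
$$

Define $\kappa=\sqrt\lambda+\lambda d$ and $\|\varphi\|^2=\int(\rho|\varphi'|^2+\kappa|\varphi|^2)\,dr$.

**Lemma 2.** *For admissible $s$ and exponentially decaying $\varphi$, we have $\|\varphi\|^2\lesssim|\mathcal F[\varphi]|$.*

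*Proof.* In case (A), take $\operatorname{Re}\mathcal F$ if $|\arg s|\le\pi/8$, and $-\operatorname{Im}\mathcal F$ otherwise. By (20), the $s^2$ term contributes nonnegatively. Young's inequality for the $\beta'$ term gives

$$
\int(\rho|\varphi'|^2+\lambda d|\varphi|^2)\lesssim|\mathcal F[\varphi]|+\int\rho\beta'^2|\varphi|^2 . \tag{22}
$$

This holds for every $l\ge2$. In case (B), take $-\operatorname{Im}\mathcal F$. The $s^2$ term then has the right sign where $d\ge1/4$, and elsewhere it costs at most $\int|\varphi|^2$.

Next, $\int h'|\varphi|^2=-2\operatorname{Re}\int h\varphi'\bar\varphi$. By (18),

$$
\sqrt\lambda\int|\varphi|^2\le4\sqrt\lambda\int d|\varphi|^2+\int(\rho|\varphi'|^2+\lambda d|\varphi|^2).
$$

As $\rho\beta'^2\lesssim1$, the error terms are absorbed for large $l$. ∎

#### 4.1.2 Away from the zeros of $\Delta$

Introduce the local angular wave number $\ell=\sqrt{L\rho}/M$, with $\ell=\infty$ for $M=0$. Define the sets of real $r$

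$$
\mathcal Z_0=\{3/2\le\ell\le3\},\qquad \mathcal Z=\{1\le\ell\le4\}.
$$

From (7) and $\hat\rho/\rho=1+O(1/\tau)$ we have

$$
\hat\Delta=\lambda\big(1-4/\ell^2\big)+O(\tau). \tag{23}
$$

Outside $\mathcal Z_0$, therefore, $|\hat\Delta|\asymp\Lambda:=\lambda+\tau^2$. There we also have

$$
|\hat\Theta|\lesssim\frac{\tau}{\sqrt\rho\,\Lambda},\qquad |\hat E'|+|nz+M|+\frac{|nr_0^2-M^2|}Q\lesssim\sqrt\rho\,(\lambda+\tau),\qquad |M\lambda+Q^2\hat j|\lesssim\sqrt\rho\,\tau\Lambda .
$$

Thus (15) bounds $\hat{\mathcal A}_{12}$ by $C\lambda\tau^2/\Lambda$, and the other entries by $C(1+\lambda\tau/\Lambda)$. These bounds are $O(1)$ for $\tau\le4$, while $d\ge1/2$ for $\tau\ge4$. Hence

$$
|\hat{\mathcal A}_{12}|\lesssim\kappa,\qquad |\hat{\mathcal A}_{11}|+|\hat{\mathcal A}_{21}|+|\hat{\mathcal A}_{22}|\lesssim\lambda^{-1/2}\kappa. \tag{24}
$$

The coupling can be as large as the centrifugal term, but it is then nearly triangular.

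**Lemma 3.** *Let $s$ be admissible, and let $I$ be a component of $\mathbb R\setminus\mathcal Z_0$. Let $\Phi$ be a solution over $I$ that belongs to $\mathcal J_\pm$ whenever $I$ extends to $\pm\infty$. Let $\chi$ be a real Lipschitz function that vanishes outside $I$ and has compactly supported derivative. Then*

$$
\|\chi\Phi\|^2\lesssim B^2:=\int\rho\chi'^2|\Phi|^2dr .
$$

*Proof.* Test the $i$-th equation with $e^{-i\beta}z'\chi^2\bar\Phi_i$, and put $v_i=\chi\Phi_i$. The terms containing $\chi'$ are $O(B\|v_i\|+B^2)$. Lemma 2 and (24) give

$$
\|v_2\|\lesssim B+\lambda^{-1/2}\|v_1\|,\qquad \|v_1\|\lesssim B+\|v_2\| .
$$

The claim follows for large $l$. ∎

In particular, there is no admissible mode if $\mathcal Z_0$ is empty.

#### 4.1.3 Near the zeros of $\Delta$

Use the real coordinate $x=f(r)/2$ and its value $\hat x=f(z)/2$ on the contour. A dot denotes $d/d\hat x$. Put

$$
\xi=\frac{L\zeta}{4M^2},\qquad w=\frac{MW}\rho,\qquad U=(\xi,w),\qquad k=\frac{s\rho}{MN}.
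$$

The system (10) becomes exactly

$$
\ddot\xi-4\dot\xi-(q+k^2)\xi=aw,\qquad \ddot w+4\dot w-(q+k^2)w=b\xi. \tag{25}
$$

Here $k$ and the following coefficients are evaluated on the contour:

$$
q=\frac{2n\rho}{M^2}+\frac{4p}M,\qquad a=\frac{\ell^2\rho S}{2M^3},\qquad b=-\frac{16p}{M\ell^2}.
$$

In the region $1/2\le\ell\le5$ we have $\tau\asymp l$ and $r/M=O(1/l)$. Up to errors $O(1/l)$, therefore,

$$
\begin{gathered}
q=\ell^2-8,\qquad a=\tfrac12\ell^2(4-\ell^2),\qquad b=32/\ell^2,\\
\hat x=x-i\theta/2,\qquad d\hat x/dx=1,\qquad \arg\hat k=\arg s+\theta .
\end{gathered} \tag{26}
$$

On the real axis, $d\ln\ell/dx=r/M$ and $d\ln|k|/dx=2y/M$. Thus $\ell$ changes only over $x$-distances of order at least $l$, whereas $|k|$ decreases approximately as $e^{-2x}$. It is decreasing on the whole interval spanned by $\mathcal Z$.

For admissible $s$, the numbers $1$ and $\hat k^2$ lie in a sector whose opening is less than $\pi$ by a fixed amount. Test (25) with $\chi^2\bar U$, rotate that sector into the right half-plane, and take the real part. This gives

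$$
\int\chi^2\big(|\dot U|^2+|k|^2|U|^2\big)dx\lesssim\int(\chi^2+|\dot\chi|^2)|U|^2dx \tag{27}
$$

for real cutoffs $\chi$ supported in this region. We measure the local size of a solution by

$$
m(x)=\Big(\int_{x-1}^{x+1}|U|^2\,dx'\Big)^{1/2}.
$$

The two sets of variables are related by (11) and (13):

$$
\Phi_1=\frac{4\lambda\xi}{\ell^2\Delta},\qquad Q\Phi_2=\frac{4M}{\ell^2}\Big[\dot\xi-3\xi+\frac{M\lambda+Q^2j}{M\Delta}\,\xi\Big]-\frac{\rho\Delta}Mw .
$$

In the part of the region outside $\mathcal Z_0$, this gives $|\Phi|\lesssim|U|+|\dot U|$ and $|U|\lesssim|\Phi|+|\dot\Phi|$. There the integrand of $\|\varphi\|^2$ is comparable to $M(|\dot\varphi|^2+|\varphi|^2)\,dx$.

Apply Lemma 3 with a cutoff that rises from 0 to 1 over a unit $x$-interval at each finite end of $I$. With (27) we obtain, under the hypotheses of that lemma,

$$
\sup_{I\cap\mathcal Z}m\le C_1\max\{m(x):x\text{ is within distance 2 of a finite end of }I\}. \tag{28}
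$$

For $I$ of length less than 4 this is immediate. We denote by $\mathcal Z_1$ the set of points within $x$-distance 2 of $\mathcal Z_0$.

**Lemma 4.** *Consider a sequence of solutions with $l\to\infty$ and admissible $s$. Suppose that $x_*\in\mathcal Z_1$, that $m(x_*)=1$, and that $m\le C$ on intervals centred at $x_*$ whose lengths tend to infinity. Then $\ell(x_*)\to2$, and $|k(x_*)|$ stays bounded away from $0$ and $\infty$.*

*Proof.* By (27), $k(x_*)$ is bounded. Translate $x_*$ to zero and pass to a subsequence. The solutions converge in $C^1_{\rm loc}$ to a nonzero solution of (25) with the constant coefficients (26). In the limit $\dot k=-2k$, and either $\operatorname{Re}k>0$ or $k\equiv0$. By (27), the limit and its derivative have uniformly bounded local $L^2$ norms.

Put $\eta=\dot\xi-2\xi+aw/4$. Using $ab=-16(\ell^2-4)$, direct differentiation gives

$$
\ddot\eta=(\ell^2+k^2)\eta,\qquad \ddot\xi=(\ell^2+k^2)\xi+4\eta. \tag{29}
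$$

The first equation is solved by the modified Bessel functions $I_{\ell/2}(k/2)$ and $K_{\ell/2}(k/2)$, or by $e^{\pm\ell x}$ if $k\equiv0$. No nonzero combination is bounded at both ends. Hence $\eta=0$, then $\xi=0$, and then $aw=0$.

Since $w\ne0$, we must have $\ell=2$. If $k\equiv0$, then $w=(c_1+c_2x)e^{-2x}$, which is unbounded. So $k\not\equiv0$. This applies to every subsequence, which proves the lemma. ∎

For $\ell=2$ the limiting system is

$$
\ddot\xi-4\dot\xi+(4-k^2)\xi=0,\qquad \ddot w+4\dot w+(4-k^2)w=8\xi. \tag{30}
$$

It has the decaying solution $\xi=0$, $w=w_0:=\tfrac k2K_0(\tfrac k2)$ for every value of $k(0)$ with positive real part. The frequencies are thus selected by the corrections to (30). To compute them we need a decay estimate.

**Lemma 5.** *Let $s$ be admissible. Let $r_c$ be a real point with $\ell(r_c)\to2$, and with $|k(r_c)|$ bounded away from $0$ and $\infty$. Shift $x$ so that $x(r_c)=0$. Then every $U\in\mathcal J_\pm$ satisfies*

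$$
m(x)\le Ce^{-c|x|}\big(|U(0)|+|\dot U(0)|\big),\qquad 0\le\pm x\le\sqrt l,
$$

*where $C$ and $c>0$ are independent of $l$.*

*Proof.* Lemma 4 implies, by contradiction, that there are constants $T_0$ and $k_0$ with the following property. For large $l$, if $x\in\mathcal Z_1$ and $|k(x)|\notin[k_0^{-1},k_0]$, then

$$
m(x)\le\frac1{2C_1}\sup_{|x'-x|\le T_0}m(x').
$$

For $U\in\mathcal J_+$, let $m_+(x)=\sup\{m(x'):x'\in\mathcal Z,\ x'\ge x\}$. Choose a fixed $T_1\ge T_0+2$ such that $|k|<k_0^{-1}$ at all points of $\mathcal Z$ with $x\ge T_1-2$.

The interval $[0,\sqrt l]$ lies in $\mathcal Z_0$. Applying (28) to the components on its right, and then the last inequality, we obtain

$$
m_+(x)\le\tfrac12m_+(x-T_0-2),\qquad T_1\le x\le\sqrt l .
$$

In particular $m_+(0)=\max_{[0,T_1]}m$. This is bounded by the data at zero, because the coefficients of (25) are bounded on fixed intervals. Iteration proves the claim.

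For $\mathcal J_-$ the argument is the same, with $|k|>k_0$ on the left. ∎

#### 4.1.4 The matching determinant

Let $r_c$ be real, with $\ell(r_c)\to2$, and put $k_c=k(r_c)$. Define

$$
Y=\frac{Lr}{2M},\qquad \Pi(Y)=(Y-Y_+)(Y-Y_-),\qquad Z=Y_c+\ln\frac{k_c}4+\gamma, \tag{31}
$$

where $Y_\pm$ and $Y_c$ are the values of $Y$ at $r_\pm$ and $r_c$. Put $\mathcal N=1+|\Pi(Y_c)|+|\Pi'(Y_c)|$.

**Proposition 6.** *Let $\ln k_c$ range over a fixed compact subset of the strip $-\pi/2-\theta/16\le\operatorname{Im}\ln k_c\le\pi/8$. For large $l$, the determinant $\mathcal D(s)$ equals a nonvanishing holomorphic factor times a function $G(s)$ with*

$$
G(s)=\Pi(Z)+o(\mathcal N) \tag{32}
$$

*uniformly on that set.*

*Proof.* We have $r_c=O(M/l)$, $\rho(r_c)\asymp M^2/l^2$ and $r_0=O(M/l)$. Thus $N(r_c)\le e^{-cl}$ and $|s|\lesssim Le^{-cl}/M$. Where $d\le1/4$, we have $M\le r\le5M$ and $|\Omega|\lesssim M^2$. So all the frequencies considered are admissible.

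By compactness it suffices to prove (32) along sequences for which $k_c$ converges. Subtract $f(r_c)/2$ from $x$ and $\hat x$, and put $T=\sqrt l$. Uniformly on $|x|\le T$, we have $\hat\ell\to2$ and $\hat k=k_ce^{-2\hat x}(1+o(1))$.

*Step 1: reduction to one matching condition.* We seek a solution that lies in $\mathcal J_-$ for $x<0$ and in $\mathcal J_+$ for $x>0$, with

$$
w,\ \dot w,\ \xi\ \text{ continuous at }0,\qquad w(0)=1 .
$$

These are four linear conditions on four coefficients.

Consider first piecewise bounded solutions of (30) with the same continuity conditions. The function $\xi$ is a combination of $K_0(k/2)/k$ and $I_0(k/2)/k$. Boundedness forces $\xi=0$ for $x>0$, and $\xi\propto K_0(k/2)/k$ for $x<0$. As $K_0$ has no zeros in the right half-plane [17], continuity gives $\xi\equiv0$. Then $w$ is a multiple of $w_0$, and it vanishes if $w(0)=0$.

By Lemma 5, normalized piecewise solutions of (25) have subsequences converging to such solutions. The four conditions are therefore uniformly invertible for large $l$. Their solution converges locally to $(0,w_0/w_0^*)$, where $w_0^*$ is the value of $w_0$ at $\hat x=-i\theta/2$.

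By Cramer's rule, the remaining jump $F(s)=\dot\xi(0^+)-\dot\xi(0^-)$ equals $\mathcal D(s)$ times a nonvanishing holomorphic factor.

*Step 2: an integral formula for the jump.* Let $v\ne0$ solve

$$
\ddot v+4\dot v-(q+k^2)v=0,\qquad v(-T)=0,
$$

and normalize it by its data at zero.

Since $|k|$ is large to the left of a fixed point, the argument for (27), with the Dirichlet condition at $-T$, bounds $v$ uniformly in $H^1(-T,0)$. For $x\ge0$, the function $\tilde v=e^{2\hat x}v$ satisfies $\ddot{\tilde v}=(k^2+o(1))\tilde v$. Gronwall's inequality then bounds $v$ and $\dot v$ on $[0,T]$.

Every limit of $v$ is consequently a nonzero multiple of $w_0$. We may thus renormalize to $v(0)=1$, so that $v\to w_0/w_0^*$.

Equation (25) gives the exact identity

$$
\frac d{d\hat x}\big(v\dot\xi-\dot v\xi-4v\xi\big)=awv .
$$

Multiply it by a cutoff $\chi$ that equals 1 on $[-T+1,T-1]$ and vanishes at $\pm T$. Integrating over both half-intervals, and using Lemma 5 and (27), we obtain

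$$
F=-\int\chi\,awv\,d\hat x+O(e^{-c\sqrt l}). \tag{33}
$$

*Step 3: evaluation.* Since $E=4nM^2\Pi(Y)/L^2$, the definition (7) gives exactly

$$
a=\frac{4n\ell^2}{L^2}\Big[\frac{\ell^2}4\Pi'(Y)-\Pi(Y)\Big].
$$

Also $\dot Y=\ell^2/2$, so $Y=Y_c+2\hat x(1+o(1))$ on $|x|\le T$. Therefore

$$
a=-\frac8L\Big[(\Pi-\Pi')(Y_c+2\hat x)+o(\mathcal N)(1+x^2)\Big]. \tag{34}
$$

The exponential decay of $w$ and the bounds on $v$ allow us to replace $wv$ by $(w_0/w_0^*)^2$ in (33), with error $o(\mathcal N/L)$.

The remaining integrals follow by rotating the ray $t=k/2$ to the positive axis and using [17]

$$
\int_0^\infty t^{\,\varsigma-1}K_0(t)^2dt=2^{\varsigma-3}\,\frac{\Gamma(\varsigma/2)^4}{\Gamma(\varsigma)} . \tag{35}
$$

At $\varsigma=2$ this expression equals $1/2$, and its first two logarithmic derivatives are $\ln2-\gamma-1$ and $1$. Hence $\int w_0^2\,d\hat x=1/4$. With respect to the normalized complex weight $4w_0^2\,d\hat x$, the variable $Y_c+2\hat x$ has mean $Z+1$ and variance 1.

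Because $\Pi$ is a monic quadratic, the average of $\Pi-\Pi'$ is

$$
\Pi(Z+1)+1-\Pi'(Z+1)=\Pi(Z).
$$

Thus $G=\tfrac12L(w_0^*)^2F$ satisfies (32). ∎

### 4.2 Spectrum

We measure the mass by the parameter

$$
\delta=\frac{4M^2}{r_0^2}-l(l+1)+\frac94 .
$$

**Theorem 1.** *For every $\varepsilon>0$ there is an $l_0$ such that the following statements hold for all $l\ge l_0$ and all $M\ge0$.*

1. *The number of growing polar modes, counted with multiplicity, is either zero or two.*
2. *If $\delta\le-\pi^2/4-\varepsilon$, the multipole is mode stable.*
3. *If $\delta\ge-\pi^2/4+\varepsilon$, there are two growing modes and no mode with nonzero real frequency $\omega$. With $r_\pm$ given by (8), the two modes satisfy*
$$
\Big|\ln\frac{Ms_\pm}{l(l+1)}+\gamma-f(r_\pm)\Big|\le\varepsilon .
$$
4. *In case 3, $s_\pm$ form a nonreal conjugate pair if $\delta\le-\varepsilon$. They are real and distinct if $\delta\ge\varepsilon$.*

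*Proof.* If the theorem failed, it would fail along a sequence with $l\to\infty$ and $\delta\to\delta_\infty\in[-\infty,\infty]$. The case $M=0$ is covered by Lemma 1, so let $M>0$.

By (8), $Y_\pm=Y_0\pm\sqrt{\delta_*}$, where

$$
Y_0=-\frac{3L}{2(L-2)},\qquad \delta_*=\frac{L^2(4L+1)}{16(L-2)^2\mu^2}\Big(\delta-\frac9{4(4L+1)}\Big). \tag{36}
$$

Since $4\mu^2=L+\delta-9/4$, we have $\delta_*\to\delta_\infty$.

*Location of all modes.* Take any sequence of modes with $-\pi/2\le\arg s\le0$. By Lemma 3, $\mathcal Z_0$ is nonempty. Choose $r_c$ to maximize $m$ on $\mathcal Z_1$.

By (28), $m\le C_1m(x(r_c))$ throughout $\mathcal Z$, and $\mathcal Z$ contains an $x$-interval of length at least $cl$ centred at this point. Lemma 4 shows that $\ell(r_c)\to2$ and that $\ln k_c$ is bounded. Proposition 6 therefore gives $\Pi(Z)=o(\mathcal N)$.

As $Z-Y_c$ is bounded, $\mathcal N\asymp1+|\Pi(Z)|+|\Pi'(Z)|$. It follows that

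$$
|Z-Y_+|\,|Z-Y_-|=o\big(1+|Z-Y_+|+|Z-Y_-|\big).
$$

Hence $Z=Y_\pm+o(1)$ for one of the two signs.

At bounded complex distance from $Y_c$, we have $df/dY=4/\ell^2=1+o(1)$. Moreover, $k_c=(4Ms/L)e^{-f(r_c)}(1+o(1))$. The relation $Z=Y_\pm+o(1)$ is thus equivalent to

$$
\ln(Ms/L)+\gamma=f(r_\pm)+o(1). \tag{37}
$$

Finally, $\operatorname{Im}Z=\arg s$, so a mode requires $|\operatorname{Im}Y_\pm|\le\pi/2+o(1)$. There are therefore no modes in the closed right half-plane if $\delta_\infty<-\pi^2/4$. In all other cases they lie near the two values (37), and it remains to count them there.

*The case $-\pi^2/4\le\delta_\infty<\infty$.* Choose $r_c=-3M/(L-2)$. Then $Y_c=Y_0$, $\ell(r_c)\to2$, and $\mathcal N$ is bounded. As a function of $Z-Y_0$, the function $G$ converges locally uniformly to

$$
(Z-Y_0)^2-\delta_\infty .
$$

We apply Hurwitz's theorem and the symmetry $s\to\bar s$.

- If $\delta_\infty>0$, there are two simple zeros. Each is real, because it is the only zero near a real point.
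- If $\delta_\infty=0$, there are two zeros near $Z=Y_0$, counted with multiplicity.
- If $-\pi^2/4\le\delta_\infty<0$, there is exactly one zero near $Z=Y_0-i\sqrt{-\delta_\infty}$, which is an interior point of the strip in Proposition 6. For $\delta_\infty>-\pi^2/4$, this zero and its conjugate have $\operatorname{Re}s>0$. At the endpoint they give either two growing modes or none.

*The case $\delta_\infty=\infty$.* Now $r_\pm$ are real. The equation $\Delta(r_\pm)=0$ implies $\ell(r_\pm)\to2$.

Choose in turn $r_c=r_+$ and $r_c=r_-$. Then $\Pi(Y_c)=0$ and $|\Pi'(Y_c)|\to\infty$, so $G/\Pi'(Y_c)$ converges locally uniformly to $Z-Y_c$. Each choice gives exactly one zero, which is simple and real.

The two zeros are distinct. Indeed, $\ell\le\ell(r_+)+\ell(r_-)$ between $r_-$ and $r_+$, so $f(r_+)-f(r_-)\gtrsim Y_+-Y_-\to\infty$.

All four statements thus hold along the sequence, a contradiction. ∎

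Theorem 1 proves (1) and (2). Near the threshold, (8) gives

$$
f(r_\pm)=-\pi\mu-\tfrac32\pm\sqrt\delta+o(1).
$$

The instability therefore sets in at the nonzero real frequencies

$$
\omega=\pm\frac{l(l+1)}M\,e^{-\pi M/r_0-3/2-\gamma}\,(1+o(1)).
$$

As $\delta$ runs from $-\pi^2/4$ to $0$, the pair follows, to leading order, two quarter circles in the $\omega$ plane. These meet on the positive imaginary axis.

At fixed mass, $\delta\to-\infty$ as $l\to\infty$, so only finitely many polar multipoles are unstable. For $M/r_0\to\infty$, the highest one is $l=2M/r_0+O(1)$. Fix $\varepsilon$, and include the $(2l+1)$-fold azimuthal degeneracy. The number of growing polar modes with $l\ge l_0$ is then

$$
8M^2/r_0^2+O(M/r_0).
$$

### 4.3 Small masses

The same contour gives a stability statement that includes the lowest radiative multipoles.

**Theorem 2.** *There is a constant $c_0>0$ such that every polar multipole $l\ge2$ is mode stable whenever $|M|\le c_0\,l\,r_0$. In particular, wormholes with $|M|\le2c_0r_0$ are mode stable in all these multipoles at once.*

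*Proof.* For large $l$, Theorem 1 gives the claim with $c_0=1/4$. It therefore suffices to prove stability at small mass for each fixed $l$. In this proof constants may depend on $l$, and we set $r_0=1$.

Suppose there are modes with $M\to0$ and $-\pi/2\le\arg s\le0$. For small $M$, the function $\hat\Delta$ is bounded away from zero on the whole contour, because $\Delta=n+1/\rho$ at $M=0$. Uniformly in $M$, as $|r|\to\infty$,

$$
\hat{\mathcal A}=O(1/r),\qquad \beta'=O(r^{-2}),\qquad d\to1/2 .
$$

Apply (22) to both components of $D\Phi=\mathcal A\Phi$. For a sufficiently large fixed $R$, the error terms over $|r|>R$ can be absorbed, and we obtain

$$
\int(\rho|\Phi'|^2+|\Phi|^2)\,dr\le C\int_{-R}^R|\Phi|^2dr. \tag{38}
$$

Solving (21) for its $s^2$ term, whose coefficient has phase $\theta d/2$, we see that $|s|^2\int\rho|\Phi|^2$ obeys the same bound. Hence $s$ is bounded.

Normalize the integral on the right of (38) to one. A subsequence converges to a nonzero solution for $M=0$, with $\operatorname{Re}s\ge0$, that is square integrable on the contour.

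If the limiting $s$ is nonzero, this solution is a mode, by Section 3.4. If it is zero, infinity is a regular singular point, at which solutions behave as $r^l$ or $r^{-l-1}$. Square integrability selects the second behaviour, which then also holds on the real axis. Both possibilities contradict Lemma 1. ∎

## 5 Conclusions

We have determined the number and the asymptotic frequencies of the growing polar modes of Ellis–Bronnikov wormholes for all sufficiently large $l$ and all masses. Each such multipole is mode stable below the threshold (1) and has exactly two growing modes above it. These modes are attached to the zeros of the Zerilli-type denominator. They already grow while the zeros are still complex, which explains why the onset is oscillatory.

The uniformity in the mass also settles a feature of the heavy limit. As $M/r_0\to\infty$, we have $r_+\to2M/(l+2)$ and $f(r_+)\to-(l+2)$. For each large $l$, the rate $Ms_+$ thus stays close to $l(l+1)e^{-l-2-\gamma}$. The polar spectrum of a heavy wormhole therefore does not reduce to the damped Schwarzschild spectrum.

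The constants $l_0$ and $c_0$ come from compactness arguments and are not explicit. In particular, we have not located the quadrupole threshold rigorously. If one nevertheless drops the error term in (1) and sets $l=2$, one obtains $M/r_0\approx0.57$, or $M/r_T\approx0.27$. This is close to the value of about $0.3$ reported in [9]. For $l=3$ the same extrapolation gives $M/r_T\approx0.34$, which could be tested with the methods used there.

Our statements concern modes with $l\ge2$. They do not address the dipole sector, and they leave the radial instability unchanged. A natural next problem is to find the analogue of (1) for the charged wormholes of [9].
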